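\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oC}{\overline{C}}
\newcommand{\eps}{\varepsilon}

\title{Schnyder's cone rule in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schnyder woods, directional embedding, independent spanning trees, Edmonds' theorem, random spanning forest}

\begin{document}

\begin{abstract}
In Schnyder's drawing of a triangulation, each internal vertex has a neighbor in each of three fixed cones. A \emph{$k$-directional embedding} of a graph is the analogous structure for $k$ open cones in dimension $k-1$. Annexstein and Berman proved that every 3-connected graph has a 3-directional embedding, and conjectured in 2000 that every $k$-connected graph has a $k$-directional embedding.

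We disprove this conjecture for every $k\geq 4$. For $k=4$ the counterexample is planar and 4-regular. The conjecture even fails by a constant factor: for even $k$, there are $k$-regular $k$-connected graphs which allow at most $3k/4+1/2$ directions.

We then show that the obstruction disappears if the cones are closed. For every $k$, every digraph satisfying Edmonds' cut condition, and every placement of its sinks, the other vertices can be placed so that there are $k$ arc-disjoint spanning forests, the $i$th of which has all its arcs in the $i$th closed cone. Consequently, if each forest has its own costs on the sinks, there are arc lengths for which $k$ arc-disjoint forests are simultaneously shortest-path forests.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{Schnyder wood} is a partition of the internal edges of a plane triangulation into three oriented trees obeying a local crossing rule. Schnyder~\cite{Sc} used these trees to give three coordinates to each vertex, in such a way that along the $i$th tree the $i$th coordinate increases and the two others decrease. Thus the three paths starting at a vertex stay in three disjoint cones. Bernardi and Fusy~\cite{BF} extended the crossing rule to $d$ spanning trees in a $d$-regular plane graph of mincut $d$ (see also~\cite{BFL}). They noted that Edmonds' theorem~\cite{Ed} provides $d$ trees without planarity, though with no crossing rule, and they asked about drawings for general $d$ and in higher dimension.

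In this article we study the cone rule for an arbitrary number of trees in an arbitrary graph. For $t\geq 2$ and $i\in[t]=\{1,\ldots,t\}$, consider the open cone
$$C_i=\{y\in\RR^t:~y_i>y_j\textrm{ for all }j\neq i\}$$
and its closure $\oC_i$. These cones are invariant under translation by $\one=(1,\ldots,1)$, so they live in dimension $t-1$, where they are the cones over the facets of a simplex.

\textbf{Open cones.}
A \emph{$t$-directional embedding} is a placement of the vertices in which every vertex, apart from a few \emph{sinks}, has a neighbor in each of the directions $C_1,\ldots,C_t$. For $t=2$ this is an $st$-numbering. The general notion is due to Annexstein and Berman~\cite{AB}, who call the sinks extreme nodes. They proved that 3-connected graphs have 3-directional embeddings, and conjectured that $k$-connected graphs have $k$-directional embeddings with $k$ sinks. Such an embedding yields $k$ forests in which the paths starting at any vertex are internally disjoint. The conjecture is therefore a geometric strengthening of the conjecture of Zehavi and Itai on independent spanning trees, which was proved for $k\leq 4$ in~\cite{IR,CM,ZI,CLY}.

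In Section~\ref{sec:open} we show that the Annexstein--Berman conjecture fails for every $k\geq 4$, wherever the sinks are chosen (Theorem~\ref{thm:false}). Hence it holds exactly for $k\leq 3$. For $k=4$ it fails within the class of 4-regular plane graphs of mincut 4 drawn in~\cite{BF}. It also fails asymptotically: connectivity $k$ does not guarantee more than $3k/4+O(1)$ directions (Theorem~\ref{thm:factor}). Both results come from a short inequality involving four vertices.

\textbf{Closed cones.}
In Section~\ref{sec:closed} we prove that a cone rule does hold for every $k$, without planarity, if the cones are closed and vertices may coincide (Theorem~\ref{thm:closed}). Edge-connectivity is enough, the graph may be directed, and the positions of the sinks may be prescribed. This strengthens Edmonds' theorem. One consequence is the following (Corollary~\ref{cor:tolls}). Suppose each color has its own cost at each sink. Then the $k$ forests can be chosen so that, for all vertices at once, the $k$ sinks reached from a vertex are matched to the colors at minimum cost.

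\textbf{Earlier work.}
Acyclic digraphs were treated by Annexstein and Berman~\cite{AB}, and by Huck~\cite{Hu} in terms of independent branchings. With a single non-sink vertex, Theorem~\ref{thm:closed} is linear programming duality for the assignment problem; the corresponding points are the tropical medians of Com\u{a}neci and Joswig~\cite{CJ}. The difficulty lies in directed cycles. Our proof combines harmonic embeddings, as in Linial, Lov\'asz and Wigderson~\cite{LLW}, maximum entropy random trees, as in~\cite{AGMOS}, Wilson's theorem~\cite{Wi}, and the uncrossing method of Edmonds and Giles~\cite{EG}. Other higher-dimensional versions of Schnyder woods were studied by Felsner and Kappes~\cite{FK}, and by Gon\c{c}alves and Isenmann~\cite{GI}, who disproved a different realizability conjecture by means of a system of linear inequalities.

These results do not decide the Zehavi--Itai conjecture, nor its version for edge-connectivity due to Itai and Rodeh~\cite{IR}.

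\section{Forests and directional embeddings}\label{sec:def}
This section fixes the vocabulary and records the two facts on which the rest relies.

\subsection{Networks and spanning forests}~\\
Graphs and digraphs are finite and loopless, and digraphs may have parallel arcs. An arc \emph{leaves} a set $X$ if its tail is in $X$ and its head is not.

A \emph{network} is a digraph whose vertices are divided into a nonempty set $V$ of \emph{internal vertices} and a set $S$ of \emph{sinks}, with no arc going out of a sink. A \emph{spanning forest} is a set of arcs containing exactly one arc out of each internal vertex, and no directed cycle. It leads each internal vertex to a sink. The network is \emph{$k$-arc-connected} (to its sinks) if at least $k$ arcs leave each nonempty subset of $V$. For instance, a $k$-edge-connected graph with a root gives such a network: split the root into one sink for each incident edge, direct these edges toward the sinks, and replace every other edge by two opposite arcs.

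\begin{lem}[Edmonds~\cite{Ed}]\label{lem:edmonds}
Let $R_1,\ldots,R_k$ be sets of vertices of a digraph. Suppose that every nonempty set $X$ of vertices is left by at least $|\{i:R_i\cap X=\emptyset\}|$ arcs. Then there are disjoint arc sets $F_1,\ldots,F_k$, each without directed cycle, such that $F_i$ has exactly one arc out of each vertex outside $R_i$, and none out of a vertex of $R_i$.
\end{lem}

In particular, a network has $k$ arc-disjoint spanning forests if and only if it is $k$-arc-connected.

\subsection{Directional embeddings}

\begin{Def}
Let $G$ be a graph, let $S$ be a set of vertices, and let $t\geq 2$. A \emph{$t$-directional embedding} of $G$ with sinks $S$ is a map $x:V(G)\to\RR^t$ such that, for each $v\notin S$ and each $i\in[t]$, some neighbor $u$ of $v$ satisfies $x(u)-x(v)\in C_i$.
\end{Def}

We require neither that $x$ be injective nor that the sinks be in any special position. This only makes the negative results stronger.

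Given an embedding, choose one such neighbor $u$ for each $v\notin S$ and each $i$, and give \emph{color} $i$ to the arc $(v,u)$. The cones are disjoint, so an arc has at most one color. Let $P_i(v)$ be the walk which starts at $v$ and follows the arcs of color $i$.

\begin{lem}\label{lem:paths}
The walk $P_i(v)$ is a path ending at a sink, and each vertex $w\neq v$ on it satisfies $x(w)-x(v)\in C_i$. Two paths $P_i(v),P_j(v)$ with $i\neq j$ meet only at $v$.
\end{lem}
\begin{proof}
The cone $C_i$ is closed under addition, does not contain $0$, and is disjoint from $C_j$.
\end{proof}

\section{Highly connected graphs without directional embeddings}\label{sec:open}
In this section we prove the following two results. Taking $s=k$ in the first one disproves the conjecture of Annexstein and Berman.

\begin{thm}\label{thm:false}
For all $k\geq 4$ and $s\geq 1$, there is a $k$-connected graph which has no $k$-directional embedding with at most $s$ sinks. For $k=4$ it can be taken planar and $4$-regular.
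\end{thm}

\begin{thm}\label{thm:factor}
For all even $k\geq 4$ and all $s\geq 1$, there is a $k$-regular $k$-connected graph for which every $t$-directional embedding with at most $s$ sinks has $t\leq 3k/4+1/2$.
\end{thm}

\subsection{Dominant arcs}~\\
Fix a directional embedding $x$, and let $X$ be a set of vertices containing no sink. An arc $(a,a')$ leaving $X$ is \emph{dominant} for $X$ if it has a color $i$ and $a$ lies on $P_i(v)$ for every $v\in X$. For $y\in\RR^t$ we write $\|y\|=\max_i y_i-\min_i y_i$.

\begin{lem}\label{lem:expand}
If $(a,a')$ and $(b,b')$ are dominant for $X$ and $a\neq b$, then
$$\|x(b')-x(a')\|>\|x(b)-x(a)\|.$$
\end{lem}
\begin{proof}
Let $i$ be the color of $(a,a')$, and let $j$ be the color of $(b,b')$. The vertex $b$ lies on $P_j(a)$, and $a$ lies on $P_i(b)$. By Lemma~\ref{lem:paths}, the vector $x(b)-x(a)$ has a strict maximum in coordinate $j$ and a strict minimum in coordinate $i$. Thus $i\neq j$, and the function $f=x_j-x_i$ satisfies $\|x(b)-x(a)\|=f(b)-f(a)$. Now $f$ strictly increases along arcs of color $j$, and strictly decreases along arcs of color $i$. Hence
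$$\|x(b')-x(a')\|\geq f(b')-f(a')>f(b)-f(a).\qedhere$$
\end{proof}

\begin{cor}\label{cor:one-edge}
Let $X,Y$ be disjoint sets containing no sink. In a matching between $X$ and $Y$, at most one edge has one arc dominant for $X$ and the opposite arc dominant for $Y$.
\end{cor}
\begin{proof}
If there were two such edges, Lemma~\ref{lem:expand} applied to $X$ and to $Y$ would give opposite strict inequalities.
\end{proof}

\subsection{Necklaces}~\\
A \emph{necklace of width $m$} is made of $N\geq 3$ disjoint copies of a graph, called \emph{beads}, arranged cyclically. Each bead has $m$ \emph{left ports} and $m$ \emph{right ports}, which are $2m$ distinct vertices. The right ports of a bead are joined to the left ports of the next bead by a matching of size $m$, called a \emph{link}.

We use two kinds of beads. In a \emph{necklace of cliques} the bead is $K_{2m}$, so the graph is $2m$-regular. In a \emph{necklace of wheels} we have $m=2$, and the bead is a 4-cycle together with a hub adjacent to its four vertices. Two consecutive vertices of the cycle are the left ports, and the two others are the right ports. Joining the wheels without crossings in an annulus gives a 4-regular plane graph.

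\begin{lem}\label{lem:connected}
These necklaces are $2m$-connected.
\end{lem}
\begin{proof}
Delete a set $Z$ of fewer than $2m$ vertices. Destroying all the edges of a link requires $m$ of its endpoints, and distinct links have no common endpoint. So at most one link is destroyed. No bead is entirely deleted, hence the graph remains connected if each bead does. The only other case is that of a necklace of wheels in which $Z$ consists of the hub and two opposite ports of one wheel. Then the other wheels form a connected graph, and both remaining ports have a neighbor in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Take a necklace of $N=2s+1$ wheels, and add $k-4$ \emph{universal} vertices, each adjacent to all other vertices. By Lemma~\ref{lem:connected} the resulting graph is $k$-connected. Suppose that it has a $k$-directional embedding with at most $s$ sinks. Since $N>2s$, there are two consecutive wheels $X,Y$ containing no sink.

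Let $v\in X$, and consider the first vertex outside $X$ on each of the $k$ paths $P_i(v)$. These $k$ vertices are distinct by Lemma~\ref{lem:paths}. At most $k-4$ of them are universal, so each of the four arcs leaving $X$ along a link lies on one of the paths $P_i(v)$. The index $i$ is the color of that arc, which does not depend on $v$. Therefore the four arcs are dominant for $X$. The same holds for $Y$, and the link between $X$ and $Y$ contradicts Corollary~\ref{cor:one-edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $k=2m$, and take a necklace of $N=s(m+1)$ cliques of size $2m$. Consider a $t$-directional embedding with at most $s$ sinks. At least $sm$ beads contain no sink, and they form at most $s$ intervals. So there are $m$ consecutive beads $X_1,\ldots,X_m$ containing no sink.

Let $X$ be one of them. Each color appears on at least one of the $2m$ arcs leaving $X$. If a color appears on exactly one of them, then this arc is dominant for $X$. The number $q$ of such colors satisfies $q+2(t-q)\leq 2m$. Hence $X$ has at least $2t-2m$ dominant arcs.

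We now count the dominant arcs of $X_1,\ldots,X_m$ link by link. By Corollary~\ref{cor:one-edge}, each of the $m-1$ links between these beads carries at most $m+1$ of them. Each of the two outer links carries at most $m$. Thus
$$m(2t-2m)\leq (m-1)(m+1)+2m<m(m+2).$$
It follows that $2t\leq 3m+1$, as claimed.
\end{proof}

\begin{Remark}\label{rk:half}
A necklace of cliques does have an $m$-directional embedding with $m$ sinks. Number the edges of each link from $1$ to $m$. The endpoints of the edges numbered $i$ induce a cycle $B_i$ meeting every bead. Choose a sink on each $B_i$, and put each $v\in B_i$ on the positive $i$th coordinate axis, at distance $1/(1+r)$ from the origin, where $r$ is the distance in $B_i$ from $v$ to the sink. So the largest number of directions for the graph of Theorem~\ref{thm:factor}, with $s=k$, lies between $k/2$ and $3k/4+1/2$.
\end{Remark}

\section{Decompositions with closed cones}\label{sec:closed}
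In this section the cones are in $\RR^k$, with $k\geq 2$. An arc may lie in several closed cones, so we require explicitly that it be used by at most one color.

\begin{Def}
A \emph{cone decomposition} of a network consists of a map $x:V\cup S\to\RR^k$ and arc-disjoint spanning forests $F_1,\ldots,F_k$, such that $x(u)-x(v)\in\oC_i$ for each arc of $F_i$ going from $v$ to $u$.
\end{Def}

\begin{thm}\label{thm:closed}
In a $k$-arc-connected network, every map $x:S\to\RR^k$ extends to a cone decomposition.
\end{thm}

The connectivity hypothesis is clearly necessary. If exactly $k$ arcs enter the sinks, one can put all the internal vertices at one suitable point and apply Lemma~\ref{lem:edmonds}. The content of the theorem is the general case, where different parts of the network are pulled toward different sinks.

We first construct a fractional decomposition, and then round it without moving the vertices. Let $A$ be the set of arcs, and write $a^-$ and $a^+$ for the tail and the head of $a\in A$. By Lemma~\ref{lem:edmonds} there are arc-disjoint spanning forests $\Phi_1,\ldots,\Phi_k$. After deleting the other arcs, we may assume that they partition $A$.

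\subsection{A fractional decomposition}

\begin{prop}\label{prop:fractional}
There are an extension $x:V\cup S\to\RR^k$ and functions $\theta_1,\ldots,\theta_k:A\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $\sum_i\theta_i(a)=1$ for each arc $a$;
\item[(ii)] for each $i$ and each nonempty $X\subseteq V$, the sum of $\theta_i$ over the arcs leaving $X$ is at least $1$;
\item[(iii)] if $\theta_i(a)>0$, then $x(a^+)-x(a^-)\in\oC_i$.
\end{enumerate}
\end{prop}

The proof uses the following form of Wilson's theorem. It is obtained from~\cite{Wi} by regarding all the sinks as a single root.

\begin{lem}[Wilson]\label{lem:wilson}
Let $p:A\to(0,1]$ be the transition probabilities of a random walk on the network, stopped at the sinks. Choose a spanning forest $F$ with probability proportional to $\prod_{a\in F}p(a)$. Then the path of $F$ starting at $v$ is distributed as the loop-erasure of the walk started at $v$.
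\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:fractional}]
Let $n=|V|$ and $M=\max_{i\in[k],\,s\in S}|x_i(s)|$. Fix $\beta>0$, and put
$$K=k|A|\log 2+2kn\beta M,\qquad \eps=\frac{1}{2\beta^2K}.$$
Let $\mathcal H$ be the set of tuples $h=(h_1,\ldots,h_k)$ of functions $V\cup S\to[e^{-\beta M},e^{\beta M}]$ such that $h_i(s)=e^{\beta x_i(s)}$ for each sink $s$. This set is compact and convex. We define a continuous map from $\mathcal H$ to itself in two stages.

\smallskip\noindent\emph{From $h$ to arc weights.}
For $h\in\mathcal H$ and $y\in\RR^A$, let
$$Z_i(y,h)=\sum_{F}\ \prod_{a\in F}e^{y_a}h_i(a^+),$$
where the sum is over spanning forests. Let $\mu_i$ be the probability measure on spanning forests which is proportional to the terms of this sum, and let $\theta_i(a)=\mu_i(a\in F)$. Then $\theta_i$ satisfies (ii), because each spanning forest has an arc leaving $X$. Moreover $\log Z_i$ is convex in $y$, and its derivative with respect to $y_a$ is $\theta_i(a)$. So the function
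$$\Psi_h(y)=\sum_{i}\log Z_i(y,h)-\sum_a y_a+\frac{\eps}{2}\sum_a y_a^2$$
is strongly convex, and has a unique minimizer $y(h)$.

Keeping only the term $F=\Phi_i$ in $Z_i$, and using that the $\Phi_i$ partition $A$, we get
$$\Psi_h(y)\geq -kn\beta M+\frac{\eps}{2}\sum_a y_a^2.$$
On the other hand $\Psi_h(0)\leq k|A|\log 2+kn\beta M$. Hence the minimizer satisfies $\frac{\eps}{2}\sum_a y_a^2\leq K$. It is unique and lies in a ball independent of $h$, so it depends continuously on $h$. The gradient of $\Psi_h$ vanishes at $y(h)$, which gives at this point
\begin{equation}\label{eq:load}
\Big|\sum_i\theta_i(a)-1\Big|=\eps|y_a|\leq\sqrt{2\eps K}=\frac1\beta\qquad\textrm{for all }a\in A.
\end{equation}

\smallskip\noindent\emph{From arc weights to $h$.}
Given $y$, consider the random walk which leaves an internal vertex along the arc $a$ with probability $p(a)$ proportional to $e^{y_a}$. It reaches a sink almost surely. Let $h'_i(v)$ be the expectation of $e^{\beta x_i(s)}$, where $s$ is the sink reached from $v$. Then $h'\in\mathcal H$, and $h'$ depends continuously on $y$.

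By Brouwer's theorem, the composite map $h\mapsto y(h)\mapsto h'$ has a fixed point. From now on $h$ is such a point, and $p,\mu_i,\theta_i$ are associated with $h$ and $y(h)$. In particular,
\begin{equation}\label{eq:harmonic}
h_i(v)=\sum_{a:\,a^-=v}p(a)\,h_i(a^+)\qquad\textrm{for all }v\in V,\ i\in[k].
\end{equation}

\smallskip\noindent\emph{Arcs outside the cone are unlikely.}
Fix $i$. By~\eqref{eq:harmonic}, the numbers $p_i(a)=p(a)h_i(a^+)/h_i(a^-)$ are transition probabilities. Each internal vertex is the tail of exactly one arc of a spanning forest $F$, so $\mu_i(F)$ is proportional to $\prod_{a\in F}p_i(a)$. Let $a$ be an arc from $v$ to $u$. If $a\in F$, then the path of $F$ starting at $v$ contains $u$. By Lemma~\ref{lem:wilson}, $\theta_i(a)$ is at most the probability $q$ that the $p_i$-walk started at $v$ visits $u$.

For any $j$, the positive function $g=h_j/h_i$ is harmonic for $p_i$, again by~\eqref{eq:harmonic}. Stop the walk when it reaches $u$ or a sink. The optional stopping theorem gives $g(v)\geq q\,g(u)$. Setting $x_i=\beta^{-1}\log h_i$, which agrees with the prescribed values on $S$, we obtain
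\begin{equation}\label{eq:decay}
\theta_i(a)\leq \exp\Big(-\beta\big[(x_j(u)-x_j(v))-(x_i(u)-x_i(v))\big]\Big)\qquad\textrm{for all }j\in[k].
\end{equation}

\smallskip\noindent\emph{Passage to the limit.}
For every $\beta$, the coordinates of $x$ lie in $[-M,M]$ and the values of $\theta_i$ lie in $[0,1]$. Let $\beta\to\infty$ along a sequence for which they all converge. The limit satisfies (ii), and it satisfies (i) by~\eqref{eq:load}. If $x(u)-x(v)\notin\oC_i$ in the limit, then for some $j$ the bracket in~\eqref{eq:decay} has a positive limit, so $\theta_i(a)$ tends to $0$. This proves (iii).
\end{proof}

\subsection{An integral polytope}~\\
The rounding step is a coloring statement, close in spirit to Schrijver's supermodular colorings~\cite{Sch85}. Consider a digraph on a vertex set $W$, and let $d(X)$ be the number of its arcs leaving $X\subseteq W$. Let $E$ be a further set of arcs, called \emph{exits}. Each exit $a$ has its tail $a^-$ in $W$, and has a list $L(a)\subseteq[k]$ of allowed colors. Let $\Pi$ be the polytope of nonnegative vectors $(\varphi(a,i))_{a\in E,\,i\in L(a)}$ such that
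\begin{align}
\sum_{i\in L(a)}\varphi(a,i)&=1 &&\textrm{for all }a\in E,\label{eq:exit}\\
\sum_{a:\,a^-\in X}\ \sum_{i\in I\cap L(a)}\varphi(a,i)&\geq |I|-d(X) &&\textrm{for all }\emptyset\neq X\subseteq W,\ I\subseteq[k].\label{eq:hall}
\end{align}

\begin{lem}\label{lem:integral}
If $\Pi$ is nonempty, then its vertices are integral.
\end{lem}
\begin{proof}
It is enough to show that each linear form $c$ with integer coefficients has an integer minimum on $\Pi$; see~\cite{EG} or~\cite[Section 22.1]{Sch86}. The dual program has free variables $\nu(a)$ and nonnegative variables $\lambda(X,I)$. It maximizes
$$\sum_a\nu(a)+\sum_{X,I}\lambda(X,I)\,(|I|-d(X))$$
subject to
$$\nu(a)+\sum_{X\ni a^-,\ I\ni i}\lambda(X,I)\leq c(a,i)\qquad\textrm{for all }a\in E,\ i\in L(a).$$
Take an optimal solution. The optimal solutions with the same $\nu$ and the same value of $\sum\lambda(X,I)$ form a compact set. Among them, choose one which maximizes
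\begin{equation}\label{eq:potential}
\sum_{X,I}\lambda(X,I)\,(|X|+k-|I|)^2.
\end{equation}
Let $\mathcal F$ be the support of $\lambda$. Write $(X,I)\preceq(X',I')$ if $X\subseteq X'$ and $I\supseteq I'$.

\smallskip\noindent{\bf Claim.} Two pairs $(X,I),(X',I')\in\mathcal F$ with $X\cap X'\neq\emptyset$ are comparable.

\smallskip\noindent\emph{Proof of the claim.}
Suppose not. Subtract a small $\eta>0$ from $\lambda$ on these two pairs, and add $\eta$ on $(X\cap X',I\cup I')$ and on $(X\cup X',I\cap I')$. Consider the left-hand side of the constraint indexed by $(a,i)$. It is unchanged if $a^-$ lies in both or in neither of $X,X'$. It does not increase if $a^-$ lies in exactly one of them, since $I\cap I'$ is contained in $I$ and in $I'$. The objective does not decrease, because $d$ is submodular. So the new solution is optimal, with the same $\nu$ and the same $\sum\lambda(X,I)$.

Encode $(X,I)$ by the disjoint union of $X$ and $[k]\setminus I$. Our operation replaces two incomparable sets by their intersection and their union. This strictly increases the sum of the squares of their sizes, and hence increases~\eqref{eq:potential}, a contradiction. \hfill$\triangle$

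\smallskip
By the claim, the elements of $\mathcal F$ above a given one form a chain. So $\mathcal F$ is a rooted forest, in which the parent of a pair is the least pair strictly above it. For an exit $a$, the pairs $(X,I)\in\mathcal F$ with $a^-\in X$ also form a chain. Attach $a$ as a new child of the least of these pairs, or as an isolated node if there is none. The ancestors of $a$ are then exactly these pairs, and their sets $I$ decrease on the way up.

Now keep only the constraints~\eqref{eq:exit} and the constraints~\eqref{eq:hall} indexed by $\mathcal F$. They correspond to the nodes of our forest. The variable $\varphi(a,i)$ occurs, with coefficient $1$, exactly along an upward path starting at $a$. A matrix whose columns are upward paths in a rooted forest is a network matrix, hence is totally unimodular~\cite[Section 19.3]{Sch86}. So the reduced program has an integer minimum. This minimum equals the minimum on $\Pi$, because our optimal dual solution uses only the constraints that were kept.
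\end{proof}

\subsection{Rounding the fractional decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $x$ and $\theta_1,\ldots,\theta_k$ be given by Proposition~\ref{prop:fractional}. Call two internal vertices $v,w$ \emph{equivalent} if $x(v)-x(w)$ is a multiple of $\one$. We treat each equivalence class $W$ separately. An arc with both ends in $W$ lies in every closed cone, so it may receive any color. Let $E$ be the set of arcs leaving $W$, and for $a\in E$ let
$$L(a)=\{i:~x(a^+)-x(a^-)\in\oC_i\}.$$
Consider the polytope $\Pi$ associated with these exits and the digraph induced on $W$.

The vector $\varphi(a,i)=\theta_i(a)$ lies in $\Pi$. Indeed, \eqref{eq:exit} follows from (i) and (iii). To obtain~\eqref{eq:hall}, sum (ii) over $i\in I$, and note that by (i) the arcs from $X$ to $W\setminus X$ contribute at most $d(X)$. By Lemma~\ref{lem:integral}, $\Pi$ contains an integer point. This point gives each exit $a$ a single color in $L(a)$.

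Let $R_i\subseteq W$ be the set of tails of the exits of color $i$. For a nonempty $X\subseteq W$, take $I=\{i:R_i\cap X=\emptyset\}$ in~\eqref{eq:hall}. The left-hand side is $0$, so $d(X)\geq|I|$. Thus Lemma~\ref{lem:edmonds} applies to the digraph induced on $W$. To the $i$th arc set that it provides, add one exit of color $i$ at each vertex of $R_i$.

Let $F_i$ be the union of these sets over all classes. The sets $F_1,\ldots,F_k$ are disjoint, $F_i$ has one arc out of each internal vertex, and its arcs lie in $\oC_i$. It remains to exclude directed cycles. Along an arc of $F_i$ the function $x_i-\frac1k\sum_jx_j$ does not decrease, and it strictly increases if the arc joins two different classes. So a directed cycle of $F_i$ would lie within one class, and Lemma~\ref{lem:edmonds} produces no such cycle.
\end{proof}

\begin{Remark}
It may be unavoidable that adjacent vertices are equivalent, even for a network coming from an undirected graph. Let $k=4$. Take internal vertices $a,b,z$, with a double edge $ab$ and single edges $az,bz$, each edge giving two opposite arcs. Add two arcs from $z$ to sinks, and one from each of $a$ and $b$. Each of the sets $\{a,b,z\}$ and $\{a,b\}$ is left by four arcs, which must have distinct colors. Up to renaming, $(a,z)$ has color $1$ and $(b,z)$ has color $2$. Then an arc $(a,b)$ has color $2$, and an arc $(b,a)$ has color $1$. With $f=x_2-x_1$ we get $\|x(b)-x(a)\|=f(b)-f(a)$, whereas $f(b)\leq f(z)\leq f(a)$.
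\end{Remark}

\subsection{Shortest-path forests}~\\
Theorem~\ref{thm:closed} has a consequence in which no drawing appears.

\begin{cor}\label{cor:tolls}
Consider a $k$-arc-connected network, and real costs $c_i(s)$ for $i\in[k]$ and $s\in S$. There are nonnegative arc lengths $\ell$ and arc-disjoint spanning forests $F_1,\ldots,F_k$ with the following properties, for every internal vertex $v$.
\begin{enumerate}
\item[(a)] The path of $F_i$ starting at $v$ minimizes $\ell(P)+c_i(s)$ over all directed paths $P$ from $v$ to any sink $s$.
\item[(b)] If $s_i$ is the sink reached from $v$ in $F_i$, then $\sum_ic_i(s_i)\leq\sum_ic_i(s_{\pi(i)})$ for every permutation $\pi$ of $[k]$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:closed} with $x_i(s)=-c_i(s)$. Let $\bar x=\frac1k\sum_jx_j$, $\hat x_i=x_i-\bar x$, and $M=\max_{i,s}|c_i(s)|$. Give each arc $(v,u)$ of the network the length $\max_j(\hat x_j(u)-\hat x_j(v))$, increased by $\bar x(u)+M$ if $u$ is a sink. Both terms are nonnegative. For a path $P$ from $v$ to a sink $s$, telescoping gives
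$$\ell(P)\geq \hat x_i(s)-\hat x_i(v)+\bar x(s)+M=-c_i(s)+M-\hat x_i(v).$$
Equality holds if all the arcs of $P$ lie in $\oC_i$, which proves (a). If $P_i$ denotes the path of $F_i$ starting at $v$, then (a) gives $\ell(P_i)+c_i(s_i)\leq\ell(P_{\pi(i)})+c_i(s_{\pi(i)})$. Summing over $i$ proves (b).
\end{proof}

\section{Conclusion and open questions}
For $k$-connected graphs, the cone rule with $k$ open cones stops at $k=3$, while the rule with closed cones holds for all $k$ under Edmonds' condition alone. Theorem~\ref{thm:factor} leaves room for a version of the Annexstein--Berman conjecture with a constant factor of slack.

\begin{Question}
Is there $c>0$ such that, for large $k$, every $k$-connected graph has a $\lfloor ck\rfloor$-directional embedding with $\lfloor ck\rfloor$ sinks?
\end{Question}

Any such constant is at most $3/4$. By Remark~\ref{rk:half}, necklaces of cliques cannot rule out $c=1/2$.

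Our second question is algorithmic. The rounding step in Section~\ref{sec:closed} is a linear program, but the positions come from Brouwer's theorem.

\begin{Question}
Can a cone decomposition with prescribed rational positions for the sinks be computed in polynomial time?
\end{Question}

\end{document}
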